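\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Z}{\mathbb Z}

\title{Restriction of $p'$-Degree Characters of $\fS_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime and let $0\le m\le n$. We decide when every irreducible character of $\fS_{n-m}$ of degree prime to $p$ occurs with multiplicity prime to $p$ in the restriction of an irreducible character of $\fS_n$ of degree prime to $p$. The case $p=2$, $m=2^k$ is the surjectivity theorem of Bessenrodt, Giannelli and Olsson.
\end{abstract}

\section{Introduction}

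Fix a prime $p$ and integers $0\le m\le n$, and put $r=n-m$. Let $\chi$ be an irreducible character of $\fS_n$ of $p'$-degree. Counting degrees shows that $\chi_{\fS_r}$ has an irreducible constituent $\psi$ whose degree and multiplicity are both prime to $p$. We say that $\chi$ \emph{covers} every such $\psi$. We call $(n,m)$ \emph{$p$-surjective} if every irreducible character of $\fS_r$ of $p'$-degree is covered by some $\chi$.

For $p=2$ the covered character is unique when $m=1$ \cite{APS}, and more generally when $m=2^k$ \cite{INOT}. This gives a map $f^n_k$, and $2$-surjectivity of $(n,2^k)$ means that $f_k^n$ is onto. Answering a question from \cite{INOT}, Bessenrodt, Giannelli and Olsson \cite[Theorem A]{BGO} proved that this happens exactly when the $2$-adic valuation of $\lfloor n/2^k\rfloor$ is at most $2$ (for $k=0$) or at most $1$ (for $k>0$). Later work treats the commutativity of these maps \cite{BGO2}, the uniqueness theorem for reflection groups \cite{GM}, and the number of characters covered by $\chi$ when $m=1$ and $p$ is odd \cite{GLM}. We know of no earlier classification of the $p$-surjective pairs beyond \cite{BGO}.

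In this paper we classify them for all $p$, $n$ and $m$. In general there is no map to work with; for instance, when $p=2$ the character $\chi^{(5,1,1)}$ covers three characters of $\fS_4$. We write $x^{(k)}$ for the least non-negative residue of $x$ modulo $p^k$. The answer for $p=2$ is short.

\begin{main}\label{A}
The pair $(n,m)$ is $2$-surjective if and only if
\[
r^{(k+1)}-n^{(k+1)}\le 2^k\qquad\text{for all }k\ge2,
\]
except that for $k=2$ the case $r\equiv7$, $n\equiv2 \pmod 8$ is also allowed.
\end{main}

Taking $m=2^k$ recovers \cite[Theorem A]{BGO}. As another example, every odd-degree irreducible character of $\fS_7$ is covered from $\fS_n$ if and only if $n\not\equiv0,1\pmod 8$.

To state the result for all primes we need some vocabulary. Put $s(c)=\lceil2\sqrt c\,\rceil$. The \emph{data of $(n,m)$ at level $k\ge0$} are the integers $w,c,e$ given by
\[
r^{(k+1)}=wp^k+c,\quad 0\le c<p^k,\qquad e=r^{(k+1)}-n^{(k+1)}-p^k .
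\]
Next let $1\le e<s(c)$. Number the steps of the outer boundary of a Young diagram with $c$ boxes by $0,\dots,h$, from bottom left to top right. A set of \emph{marked} steps is \emph{blocking} if
\begin{itemize}\itemsep0pt
\item[(B1)] whenever $i$ is horizontal and $i'\ge i+e$ is vertical, neither $i$ nor $i'$ is marked;
\item[(B2)] there is no marked vertical $i'$ and marked horizontal $i$ with $0<i-i'\le h-e$.
\end{itemize}
Let $N(c,e)$ be the least number of unmarked steps, over all diagrams with $c$ boxes and all blocking sets. This number does not depend on $p$. For example, $N(c,1)=s(c)$ and $N(c,s(c)-1)=2$.

\begin{main}\label{B}
The pair $(n,m)$ is $p$-surjective if and only if, at every level $k$ with $e>0$, one of the following holds:
\begin{itemize}\itemsep0pt
\item[(a)] $k=0$ and $e\le s(w)-2$;
\item[(b)] $k=1$, $c<e$, and either $w>e$, or $w=e\ge c+2$ and $e+s(c)>p$;
\item[(c)] $k=1$, $e<s(c)$ and $w>p-N(c,e)$;
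\item[(d)] $k\ge2$, $c<e$ and $w>\max\{e+c,\ 2e-s(c)\}$;
\item[(e)] $p=2$, $k=2$, $c=3$ and $e=1$.
\end{itemize}
\end{main}

Each of (a)--(e) forces $e<p$. So if $p$ divides $m$ the criterion is simply that $e\le0$ at all levels. This says that in the base $p$ addition $r+m$, carries come only out of positions where $m$ has the digit $p-1$. For other $m$ the extra cases matter: by (d), the pair $(174,99)$ is $5$-surjective, while $(149,99)$ is not. The number $N(c,e)$ is defined by a finite minimization, and we give no closed formula for it.

As in \cite{BGO}, we pass to $p^k$-quotients. Section~\ref{s3} adds two tools: a necessary condition obtained by tracking beads modulo $p^k$, and a sufficient condition obtained by commuting weighted hook removal past induction. We apply them to the levels $k\le1$ in Section~\ref{s4} and to the levels $k\ge2$ in Section~\ref{s5}.

\section{Notation and background}

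We use the abacus \cite{JK,Ol} in the following form. The \emph{beads} of a partition $\lambda$ are the integers $\lambda_i-i$ for $i\ge1$, and the other integers are its \emph{gaps}. The top bead is $\lambda_1-1$ and the first gap is $-\ell(\lambda)$. A \emph{hook} is a pair $(y,b)$ consisting of a gap $y$ and a bead $b>y$. Its length $b-y$ is at most $|\lambda|$, and it is removed by moving the bead $b$ to $y$. Let $h(\lambda)$ be the largest hook length, and let $\lambda^-$ be the result of removing the largest hook. The minimum of $\lambda_1+\ell(\lambda)$ over $\lambda\vdash c$ is $s(c)$, so for $c\ge 1$ the minimum of $h(\lambda)$ is $s(c)-1$.

For $|\kappa|<f$ let $Z_f(\kappa)$ be the set of beads $z$ of $\kappa$ for which $z+f$ is a gap. It has one element in each class modulo $f$. A \emph{run} is a set of consecutive integers.

\begin{lem}\label{runs}
Let $\kappa\vdash c<f$ and $\ell=\ell(\kappa)$. Then $Z_f(\kappa)$ lies in $[-\ell-f,\kappa_1-1]$ and contains the \emph{middle run} $[\kappa_1-f,-\ell-1]$, which has $f-\kappa_1-\ell$ elements. Any run of $Z_f(\kappa)$ not contained in the middle run has at most $c$ elements. The longest run, over all $\kappa\vdash c$, has $\max\{c,f-s(c)\}$ elements.
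\end{lem}

\begin{proof}
This is clear for $c=0$. For $c>0$, neither $\kappa_1-1-f$ nor $-\ell$ lies in $Z_f(\kappa)$. All integers between them do, and there are $\kappa_1$ elements below the first and $\ell$ above the second. For $\kappa=(c)$ we have $Z_f(\kappa)=\{c-1\}\cup[-f-1,-2]\setminus\{c-1-f\}$, which contains a run with $c$ elements.
\end{proof}

We call $\lambda$ a \emph{$p'$-partition} if $p\nmid\chi^\lambda(1)$. Macdonald's description of these partitions has the following standard form.

\begin{thm}[\cite{Mac}; see also \cite{Ol}]\label{mac}
Let $Q$ be a power of $p$, and let $\lambda$ have $Q$-core $\kappa$, $Q$-quotient $(\lambda^0,\dots,\lambda^{Q-1})$ and $Q$-weight $W$. Then $\lambda$ is a $p'$-partition if and only if $\kappa$ is a $p'$-partition with $|\kappa|<Q$ and
\begin{equation}\label{deg}
\binom{W}{|\lambda^0|,\dots,|\lambda^{Q-1}|}\prod_i\chi^{\lambda^i}(1)
\end{equation}
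is prime to $p$.
\end{thm}

The number \eqref{deg} is prime to $p$ if $W<p$, or if the quotient is a single row, or if $W<2p$ and some $\lambda^i$ has a $p$-hook.

For $|\kappa|<Q$ and $X\subseteq Z_Q(\kappa)$, let $\kappa^X$ arise from $\kappa$ by moving each $x\in X$ to $x+Q$. Let $w<p$ and $c<Q$. The $p'$-partitions of $wQ+c$ whose $Q$-quotient has no component of size at least $2$ are exactly the $\kappa^X$ with $\kappa$ a $p'$-partition of $c$ and $|X|=w$.

\begin{lem}\label{small}
Let $Q\ge p$ be a power of $p$. Every positive integer less than $pQ$ has a $p'$-partition $\alpha$ with $h(\alpha)\le 2Q-1$.
\end{lem}

\begin{proof}
Write the integer as $wQ+c$. Take $\alpha=(c)^X$, where $X$ consists of $w$ of the $Q-1$ elements of $Z_Q((c))\cap[-Q-1,-2]$.
\end{proof}

Let $\Lambda$ be the ring of symmetric functions over $\mathbb F_p$. We identify partitions with Schur functions, and the \emph{terms} of $v\in\Lambda$ are the partitions with non-zero coefficient in $v$. Let $P_j$ be multiplication by the power sum $\mathsf p_j$, let $P_j^\perp$ be its adjoint, and put $U=P_1$. The coefficient of $\lambda$ in $U^m\mu$ is the multiplicity of $\chi^\mu$ in the restriction of $\chi^\lambda$, reduced modulo $p$. Let $\pi$ be the projection onto the span of the $p'$-partitions, and call $\mu$ \emph{$m$-extendable} if $\pi U^m\mu\ne0$. Thus $(n,m)$ is $p$-surjective exactly when all $p'$-partitions of $r$ are $m$-extendable.

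The following facts are standard; see \cite[Chapter I]{MacBook}, \cite[Section 2.7]{JK} and \cite{KR}.
\begin{itemize}\itemsep0pt
\item $U$ is injective, $U^{p^i}=P_{p^i}$, and $U$ commutes with $P_j^\perp$ for $j\ge2$.
\item After changing signs of basis elements, the $Q$-quotient identifies the span of the partitions having a given $Q$-core with $\Lambda^{\otimes Q}$. Then $P_{jQ}$ and $P_{jQ}^\perp$ become the sums of $P_j$ and $P_j^\perp$ over the factors. In particular $(P_Q^\perp)^W\lambda$ is $\pm\kappa$ times \eqref{deg}.
\item For $a\ne b$ let $E_{a,b}$ move a bead from $b$ to $a$, with sign $-1$ for each bead passed; it gives $0$ if this move is impossible. Then $P_j=\sum_yE_{y+j,y}$ and $P_j^\perp=\sum_yE_{y,y+j}$. For $(a,b)\ne(b',a')$ we have $[E_{a,b},E_{a',b'}]=\delta_{ba'}E_{a,b'}-\delta_{ab'}E_{a',b}$.
\end{itemize}
Given $\kappa$ and $X\subseteq Z_Q(\kappa)$ with $|X|=w<p$, put
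\begin{equation}\label{vi}
v_i=\sum_{Y\subseteq X,\ |Y|=i}\ \Big(\prod_{x\in Y}E_{x+Q,x}\Big)\kappa=\sum_{|Y|=i}\pm\kappa^Y .
\end{equation}
Then $(P_Q^\perp)^{w-i}\kappa^X=\pm(w-i)!\,v_i$.

Finally, $\bar L$ denotes the representative of $L$ modulo $p$ in $\{1,\dots,p\}$.

\section{Obstructions and extensions}\label{s3}

From now on $Q=p^k$, and $w,c,e$ are the data at level $k$. If $e>0$, then $w\ge1$ and
\[
m^{(k+1)}=(p-1)Q-e,\qquad n^{(k+1)}=(w-1)Q+c-e .
\]
The first formula holds whenever $r^{(k+1)}+m^{(k+1)}\ge pQ$.

We begin with the necessary condition. A \emph{configuration} is a function $M\colon\Z\to\Z$ such that $M-M_0$ has finite support and sum $0$, where $M_0$ is the indicator function of the negative integers. Its size is $|M|=\sum_y y\,(M-M_0)(y)$. A partition is identified with the indicator function of its beads.

Let $q$ be a power of $p$. An \emph{arrow of length $p^i$} is a function $\delta_{y+p^i}-\delta_y$ on $\Z/q$. We write $M\xrightarrow{a}M' \pmod q$ if the image of $M'-M$ on $\Z/q$ is a sum of arrows, the number of arrows of length $p^i$ being the $i$th base $p$ digit of $a$. This relation depends only on $a$ modulo $q$. It passes to divisors of $q$, and it is unaffected by moving beads by multiples of $q$. Since $U^{p^i}=P_{p^i}$, every term $\lambda$ of $U^a\mu$ satisfies $\mu\xrightarrow{a}\lambda\pmod q$.

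\begin{lem}\label{flow}
Let $a<q$, let $\beta$ be a partition, and suppose that $M\xrightarrow{a}\beta\pmod q$ and $|M|+a>|\beta|$. Then there are integers $y<b$ with $M(y)\le0<M(b)$, and an integer $a'\ge0$ whose digits are at most those of $a$, such that
\[
b-y\equiv-a'\pmod q,\qquad M-\delta_b+\delta_y\xrightarrow{a-a'}\beta\pmod q.
\]
\end{lem}

\begin{proof}
Write $\beta-M=\sum_j(\delta_{y_j}-\delta_{b_j})$ without cancellation, so that $M(y_j)\le0<M(b_j)$. The arrows have total length $a<q$, so they contain no closed walk. After renumbering the $y_j$, they therefore split into possibly empty walks from $b_j$ to $y_j$ in $\Z/q$, of lengths $a_j$. Now $\sum(y_j-b_j)=|\beta|-|M|<\sum a_j$, so $y_j-b_j<a_j$ for some $j$. These two numbers are congruent modulo $q$, whence $y_j-b_j\le a_j-q<0$. Take $(y,b,a')=(y_j,b_j,a_j)$.
\end{proof}

Suppose $e>0$. We call a hook of length $Q+L$ in a partition of $wQ+c$ \emph{admissible} if
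\begin{itemize}\itemsep0pt
\item $L\ge e$, and also $\bar L\ge e$ in case $k\ge1$ and $e<p$;
\item its removal leaves a partition $\nu$ with $\nu\xrightarrow{L-e}\beta\pmod{pQ}$ for some $p'$-partition $\beta$ of $n^{(k+1)}$.
\end{itemize}

\begin{cor}\label{nec}
If $(n,m)$ is $p$-surjective and $e>0$, then every $p'$-partition $\alpha$ of $wQ+c$ has an admissible hook.
\end{cor}

\begin{proof}
Put $q=pQ$. Adding $r-|\alpha|$ to the first row of $\alpha$ gives a $p'$-partition $\mu$ of $r$ with $q$-core $\alpha$. Let $\beta$ be the $q$-core of a $p'$-term of $U^m\mu$. It is a $p'$-partition of $n^{(k+1)}$, and $\alpha\xrightarrow{a}\beta\pmod q$ with $a=q-Q-e$. Lemma~\ref{flow} gives a hook whose length $Q+L$ equals $q-a'$, so $L-e=a-a'\ge0$. If $k\ge1$ and $e<p$, comparing the last digits of $a'$ and $a$ gives $p-\bar L\le p-e$.
\end{proof}

We turn to sufficient conditions. The next lemma says that the longest hooks which contribute at all cannot be cancelled by shorter ones.

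\begin{lem}\label{top}
Let $H>a\ge j\ge0$, let $v\in\Lambda$, and let $\Pi$ be a linear map on $\Lambda$. Assume that
\begin{itemize}\itemsep0pt
\item[(i)] $\binom ai\Pi U^{a-i}\nu=0$ whenever $i<j$ and $\nu$ arises from a term of $v$ by removing an $(H-i)$-hook;
\item[(ii)] $\binom aj\Pi U^{a-j}P^\perp_{H-j}v\ne0$.
\end{itemize}
Then some term of $U^av$ has an $H$-hook whose removal leaves a partition $\beta$ with $\Pi\beta\ne0$.
\end{lem}

\begin{proof}
For $g\colon\Z\to\mathbb F_p$ put $R_h[g]=\sum_yg(y)E_{y,y+h}$ and $\nabla g(y)=g(y)-g(y-1)$. For $h\ge2$ we have $[R_h[g],U]=R_{h-1}[\nabla g]$. Hence
\[
R_H[g]\,U^a=\sum_{i=0}^a\binom aiU^{a-i}R_{H-i}[\nabla^ig].
\]
Take $g(y)=\binom{y+j-1}{j}$, so that $\nabla^jg=1$ and $\nabla^{j+1}g=0$. By (i), $\Pi R_H[g]U^av$ equals the non-zero element in (ii).
\end{proof}

\begin{lem}\label{kernel}
Let $d\in\{1,2\}$ and $d\le W\le p$, and let $v\in\Lambda$ be non-zero of degree $W$. Then some term of $U^{p-d}v$ has a $p$-hook.
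\end{lem}

\begin{proof}
Suppose not. Choose a term $\mu$ of $v$ with $h=h(\mu)$ maximal, and put $\nu=\mu^-$. The partitions $\lambda$ with $\lambda^-=\nu$ and $h(\lambda)=H$ are the $\lambda(H,t)$ obtained from $\nu$ by moving the bead $t-H$ to $t$, where $t\ge\nu_1$ and $t-H<-\ell(\nu)$.

Let $F(u)$ be the polynomial whose coefficient of $u^t$ is that of $\lambda(h,t)$ in $v$. Let $t_0$ and $t_1$ be its least and greatest exponents. Adding a box raises the largest hook length only if the box goes into the first row or column. So for $H=h+p-d$ the coefficients of the $\lambda(H,t)$ in $U^{p-d}v$ are those of $G=(1+u)^{p-d}F$. Since $h\ge d$ and $H\ne p$, we have $h>d$.

If $u^t$ occurs in $G$, then $\lambda(H,t)$ has no $p$-hook. Hence $t-p$ is a bead and $t-h+d$ is a gap of $\nu$. Thus $t-p\in Z_f(\nu)$, where $f=p-h+d>|\nu|$, and $G$ has at most $f$ non-zero coefficients.

Taking $t=t_1+p-d$ gives $t_1-d\le\nu_1-1\le t_0-1$. If $d=1$, then $F$ is a monomial and $G$ has $p$ non-zero coefficients. If $d=2$, then $F=u^{t_0}(A+Bu)$ with $A\ne0$, and the coefficient of $u^{t_0+i}$ in $G$ is $\pm(A(i+1)-Bi)$ for $0\le i<p$. In both cases $p+1-d\le f$, which forces $d=2$ and $h=3$.

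So $W$ is $3$ or $4$. If $W=3$, then $\nu=\varnothing$ and the bead and gap conditions give $t_0=t_1=1$. Then $v$ is a multiple of $(2,1)$, but $(p-1,2)$ has coefficient $p-2\ne0$ in $U^{p-2}(2,1)$. If $W=4$, then $v$ is a multiple of $(2,2)$, but $(p,2)$ has coefficient $1$ in $U^{p-2}(2,2)$. Both $(p-1,2)$ and $(p,2)$ have a $p$-hook, a contradiction.
\end{proof}

Let $\mathcal S(k)$ be the statement that every $p'$-partition of $r^{(k)}$ is $m^{(k)}$-extendable. It is trivial for $k=0$, and for large $k$ it says that $(n,m)$ is $p$-surjective. At level $k$, \emph{extendable} will mean $m^{(k+1)}$-extendable.

\begin{prop}\label{step}
Let $k\ge1$ and assume $\mathcal S(k)$. A $p'$-partition $\mu$ of $wQ+c$ is extendable in each of the following cases:
\begin{itemize}\itemsep0pt
\item[(i)] $e\le0$;
\item[(ii)] $0<e<Q$ and the $Q$-quotient of $\mu$ has a component of size at least $2$;
\item[(iii)] $0<e<Q$, and for some $i\ge0$ and $j\ge2$ a term of $U^{Q-e}(P_Q^\perp)^i\mu$ has a $jQ$-hook and has as $Q$-core a $p'$-partition of size less than $Q$.
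\end{itemize}
\end{prop}

\begin{proof}
Let $t$ be the $k$th digit of $m$. For a $p'$-partition $\gamma$ with $|\gamma|<Q$, let $v_\gamma\in\Lambda^{\otimes Q}$ be the part of $U^{m^{(k)}}\mu$ with $Q$-core $\gamma$. If it is non-zero, it has degree $W\in\{w,w+1\}$, so $W\le p$. The corresponding part of $U^{m^{(k+1)}}\mu$ is $\tilde U^tv_\gamma$, where $\tilde U$ is the sum of $U$ over the factors. We first observe:

\smallskip
$(*)$ \emph{If $t=p-d$ with $d\in\{1,2\}$, and a term of $v_\gamma$ has a component of size at least $d$, then $\mu$ is extendable.}
\smallskip

Indeed, consider the part of $v_\gamma$ of highest degree in the tensor factor concerned. The part of $\tilde U^tv_\gamma$ of highest degree in this factor is obtained by applying $U^{p-d}$ to this factor alone. By Lemma~\ref{kernel} some term has a component with a $p$-hook. Its weight is less than $2p$, so it is a $p'$-partition.

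Let $\kappa$ be the $Q$-core of $\mu$. By $\mathcal S(k)$ the element $U^{m^{(k)}}\kappa$ has a $p'$-term. In cases (i) and (ii), let $\gamma$ be the $Q$-core of this term.

(i) Since $(P_Q^\perp)^w\mu$ is a non-zero multiple of $\kappa$, we have $(P_Q^\perp)^wv_\gamma\ne0$. If $W+t<p$, then $\tilde U^tv_\gamma$ is non-zero and all its terms are $p'$-partitions. Otherwise $m^{(k+1)}=(p-1)Q-e$. Then $t=p-1$ and $W\ge1$, and $(*)$ applies.

(ii) Here $t=p-2$. Let $F$ be the product of the Schur functions in the quotient of $\mu$. It is not a multiple of $\mathsf p_1^w$, by unique factorization, because $\mathsf p_1^j$ has at least two terms for $j\ge2$. As $w<p$, there is a partition $\rho\ne(1^w)$ of $w$ with $\langle F,\mathsf p_\rho\rangle\ne0$. So $\prod_iP^\perp_{\rho_iQ}$ sends $\mu$ to a non-zero multiple of $\kappa$, and does not kill $v_\gamma$. Since $\rho_1\ge2$, $(*)$ applies.

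(iii) Again $t=p-2$, and $m^{(k)}=Q-e$. The given term arises from a term of $U^{Q-e}\mu$ by removing $Q$-hooks. The latter has the same core and a quotient component of size at least $2$, so $(*)$ applies.
\end{proof}

\section{Deciding surjectivity at the first two levels}\label{s4}

For each level $k$ we prove two assertions, which together give Theorem~\ref{B}.
\begin{itemize}\itemsep0pt
\item \emph{Necessity:} if $(n,m)$ is $p$-surjective and $e>0$, then one of (a)--(e) holds.
\item \emph{Sufficiency:} if $e\le0$ or one of (a)--(e) holds, then $\mathcal S(k)$ implies $\mathcal S(k+1)$.
\end{itemize}
For $k\ge1$, Proposition~\ref{step} reduces sufficiency to the case where $e>0$ and $\mu=\kappa^X$ with $|X|=w$.

\begin{prop}\label{zero}
Necessity and sufficiency hold for $k=0$.
\end{prop}

\begin{proof}
Some partition of $w$ has largest hook length $s(w)-1$. If $e>0$, Corollary~\ref{nec} requires this to be at least $e+1$, which is (a).

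Conversely, let $\mu\vdash w$ and $a=m^{(1)}$. If $w+a<p$, every term of $U^a\mu\ne0$ is a $p'$-partition. Otherwise $a=p-1-e$ and $h(\mu)\ge e+1$. Lemma~\ref{top} with $H=p$, $j=p-h(\mu)$ and $\Pi=\mathrm{id}$ gives a term of $U^a\mu$ with a $p$-hook. Its size is less than $2p$, so it is a $p'$-partition.
\end{proof}

The next lemma is also needed at the higher levels. For $x'<x$ in $Z_Q(\kappa)$, let $\kappa(x',x)$ arise from $\kappa$ by moving the bead $x$ to $x'+Q$.

\begin{lem}\label{pairs}
Let $k\ge1$, $c<e<p$, $\kappa\vdash c$ and $X\subseteq Z_Q(\kappa)$. For $L\ge e$, the hooks of $\kappa^X$ of length $Q+L$ are the pairs $(x',x+Q)$ with $x',x\in X$ and $x-x'=L$. If such a hook has $\bar L\ge e$, then $L<Q$. Its removal gives $\kappa(x',x)$ with the other elements of $X$ moved by $Q$. Moreover, for $e\le L<Q$,
\begin{equation}\label{V}
P^\perp_{Q+L}v_2=-\sum_{x',x\in X,\ x-x'=L}E_{x'+Q,x}\,\kappa .
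\end{equation}
\end{lem}

\begin{proof}
Hooks of $\kappa$ have length at most $c$. So a hook of $\kappa^X$ that uses a gap or a bead of $\kappa$ has length at most $Q+c<Q+e$. Two elements of $Z_Q(\kappa)$ differ by at most $Q+c$ and never by $Q$, which gives the claim on $\bar L$. Finally
\[
E_{x',x+Q}E_{x+Q,x}E_{x'+Q,x'}\kappa=E_{x',x}E_{x'+Q,x'}\kappa=-E_{x'+Q,x}\kappa .\qedhere
\]
\end{proof}

\begin{lem}\label{circle}
Let $c<e<p$. Consider the sets $X\subseteq Z_p(\kappa)$, for $\kappa\vdash c$, in which no two elements differ by a number in $[e,p]$. Their largest size is $e$ if $c=e-1$ or $e+s(c)\le p$, and is $e-1$ otherwise.
\end{lem}

\begin{proof}
We use Katona's circle argument \cite{Ka}. By Lemma~\ref{runs}, $Z_p(\kappa)$ embeds in $\Z/(p+e)$, where the set of forbidden differences is symmetric. Fix $x\in X$. Every other element of $X$ is $x+i$ or $x+i-e$ with $1\le i<e$, and at most one of these two lies in $X$. Hence $|X|\le e$.

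Suppose $|X|=e$. Since $x+i-e\in X$ excludes $x+i+1$, the set $X$ is an arc of the circle. If it is a run of integers, it lies in the middle run, and so $e\le p-s(c)$. Otherwise two of its elements differ by $p+e-1$. Then $\kappa_1+\ell(\kappa)=e$, so $c=e-1$.

Conversely, if $e+s(c)\le p$, take $e$ consecutive elements of a longest middle run. If $c=e-1\ge1$, take $\kappa=(c)$ and $X=\{c-1\}\cup[-p-1,c-2-p]$. In all cases $Z_p((c))$ contains at least $e-1$ elements of $[-e-1,-2]$.
\end{proof}

\begin{prop}\label{one}
Necessity and sufficiency hold for $k=1$.
\end{prop}

\begin{proof}
Let $e>0$. If $e\ge p$, the partition from Lemma~\ref{small} has no admissible hook. If $s(c)\le e\le c$, the data at level $0$ are $(c,0,e-1)$ and violate (a). In both cases $(n,m)$ is not $p$-surjective. Two ranges remain.

\smallskip
\emph{The range $c<e<p$.} Condition (b) says that $w$ exceeds the maximum in Lemma~\ref{circle}. If (b) fails, some $X$ of size $w$ has no difference in $[e,p]$, and then $\kappa^X$ has no admissible hook by Lemma~\ref{pairs}.

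If (b) holds, let $\mu=\kappa^X$ and let $L$ be the largest difference of two elements of $X$ that lies in $[e,p]$. The right side of \eqref{V} is a non-empty signed sum of distinct partitions. Apply Lemma~\ref{top} to $v_2$ with $H=2p$, $a=p-e$, $j=p-L$ and $\Pi=\mathrm{id}$. We get a term of $U^{p-e}v_2$ with a $2p$-hook whose removal leaves a partition of $p+c-e<p$. So Proposition~\ref{step}(iii) applies.

\smallskip
\emph{The range $e<s(c)$.} Here $e\le c$ and $n^{(1)}=c-e$. Let $\kappa\vdash c$ and $h=h(\kappa)$, so that $e\le h<p$. Translate positions so that the first gap of $\kappa$ is $0$ and the top bead is $h$. The horizontal boundary steps are then the gaps in $[0,h]$, and the vertical steps are the beads there.

For $0\le i<p$, the set $Z_p(\kappa)$ contains $i$ if $i$ is a bead, and $i-p$ if $i$ is a gap. Call $i$ \emph{marked} if this element lies in $X$. Call $X$ blocking if its marked positions in $[0,h]$ form a blocking set. The positions above $h$ are unrestricted, so a blocking $X$ of size $w$ exists for some $\kappa$ exactly when $w\le p-N(c,e)$. It therefore suffices to show that $\kappa^X$ has no admissible hook if $X$ is blocking, and is extendable (given $\mathcal S(1)$) otherwise.

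\smallskip
\emph{Case 1}: (B1) fails. Let $\iota\in\{1,2\}$ be the largest number of marked ends of a hook of $\kappa$ of length at least $e$. Let $L$ be the largest length of a hook with $\iota$ marked ends.

For $|Y|=\iota$ and $L'\ge1$, the hooks of $\kappa^Y$ of length $\iota p+L'$ correspond to the $L'$-hooks of $\kappa$ having all positions marked by $Y$ among their ends. Corresponding removals give the same partition. So the terms of $v_\iota$ have no hook longer than $\iota p+L$, and $P^\perp_{\iota p+L}v_\iota$ is a non-empty signed sum of distinct partitions.

Apply Lemma~\ref{top} with $H=(\iota+1)p$, $a=p-e$, $j=p-L$ and $\Pi=\mathrm{id}$. We get a term of $U^{p-e}v_\iota$ with an $H$-hook whose removal leaves a partition of $c-e$. So Proposition~\ref{step}(iii) applies.

\smallskip
\emph{Case 2}: (B1) holds. Then marked beads are less than $e$ and marked gaps are greater than $h-e$. Consider a hook of $\kappa^X$ of length $p+L$ with $L\ge e$. It ends below $p+e$, so it starts at $i-p$ for a marked gap $i$. It then ends above $h$, so it is of one of three kinds.
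\begin{itemize}\itemsep0pt
\item[(I)] It ends at a marked gap $i'$, and $L=i'-i$. Let $\kappa_0$ arise from $\kappa$ by moving $i'-p$ to $i$. Then $h(\kappa_0)=p-i'+\max\{h,i\}<p-L+e$.
\item[(II)] It ends at $i'+p$ for a marked bead $i'<i$, and $L=p-(i-i')$. Let $\kappa_0$ arise from $\kappa$ by moving $i'$ to $i$. Then $h(\kappa_0)=\max\{h,i\}$, which is at least $p-L+e$ only if $i-i'\le h-e$.
\item[(III)] It ends at $i'+p$ for a marked bead $i'>i$. Then $L>p$ and $\bar L=i'-i<e$, so the hook is not admissible.
\end{itemize}
In (I) and (II) we have $|\kappa_0|=c+p-L$, and removing the hook gives $\kappa_0$ with the other elements of $X$ moved by $p$. By Lemma~\ref{flow},
\begin{equation}\label{imp}
\kappa_0\xrightarrow{L-e}\beta \pmod p\ \text{ and }\ |\beta|=c-e\quad\Longrightarrow\quad h(\kappa_0)\ge p-L+e .
\end{equation}
A pair with $i-i'\le h-e$ in (II) has $i<h$ and violates (B2). Hence no hook is admissible if $X$ is blocking.

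Suppose that (B2) fails. Let $j\le h-e$ be the least value of $i-i'$ for a marked bead $i'$ and a marked gap $i>i'$. Let $V$ be the part of $P^\perp_{2p-j}v_2$ coming from hooks of kind (II). It is a non-empty signed sum of distinct partitions of $c+j$, all with largest hook $(0,h)$. Thus $P_h^\perp V\ne0$. Lemma~\ref{top}, used with a $p$-hook and the exponent $p-j-e\ge p-h$, shows that a term of $U^{p-j-e}V$ has a $p$-hook. Hence $\pi U^{p-j-e}V\ne0$.

By \eqref{imp}, hooks of kind (I) have $\pi U^{L-e}\kappa_0=0$. So Lemma~\ref{top} applies to $v_2$ with $H=2p$, $a=p-e$, this $j$, and $\Pi=\pi$. Proposition~\ref{step}(iii) completes the proof.
\end{proof}

\section{Deciding surjectivity at the higher levels}\label{s5}

In this section $k\ge2$ and $e>0$. We first dispose of an exceptional case.

\begin{lem}\label{exc}
Necessity and sufficiency hold if $Q=4$ and $c=3$.
\end{lem}

\begin{proof}
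Here $wQ+c=7$. The partition $(3,2,2)$ has degree $21$ and largest hook length $5$, so $e=1$ is necessary. Let $e=1$, so that $m^{(3)}=3$. Every $\mu\vdash7$ has $h(\mu)\ge5$. Lemma~\ref{top} with $H=8$, $a=3$, $j=8-h(\mu)$ and $\Pi=\mathrm{id}$ gives a term of $U^3\mu$ with an $8$-hook. Its $8$-core has size $2$, so it has odd degree.
\end{proof}

\begin{lem}\label{coarse}
If $(Q,c)\ne(4,3)$ and $(n,m)$ is $p$-surjective, then $c<e<w$.
\end{lem}

\begin{proof}
There is a $p'$-partition $\kappa$ of $c$ with $\kappa_1+\ell(\kappa)\le Q-p+1$. For $c\le Q-p$ take $\kappa=(c)$. For larger $c$ and odd $p$ use Lemma~\ref{small}, noting that $2Q/p-1\le Q-p$. For $p=2$ and $c=Q-1\ge7$ take $(Q-5,2,2)$, which has $8$-core $(3,2,2)$ and a single row as quotient.

The middle run of $Z_Q(\kappa)$ has at least $p-1$ elements. Let $X$ consist of $w$ consecutive ones. The hooks of $\kappa^X$ longer than $Q$ are the $(x',x+Q)$ with $x'<x$ in $X$. By Corollary~\ref{nec} one of them is admissible, and $e\le L=x-x'\le w-1$.

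Suppose $c\ge e$. Then $\kappa(x',x)\xrightarrow{L-e}\beta\pmod Q$ for a partition $\beta$ of $c-e$. By Lemma~\ref{flow}, $\kappa(x',x)$ has a hook of length at least $Q-L+e$. But its largest hook is $(x,x'+Q)$, of length $Q-L$.
\end{proof}

For the rest of the section let $c<e<w$ and $\kappa\vdash c$. Let $x'<x$ lie in $Z_Q(\kappa)$, put $L=x-x'$, and suppose $\bar L\ge e$. We call the pair $(x',x)$ \emph{bad} if some translate of $[x',x'+\bar L-e]$ by a multiple of $p$ lies in $Z_e(\kappa)$, and \emph{good} otherwise. A pair with $\bar L<e$ is neither good nor bad.

\begin{lem}\label{bad}
Let $(x',x)$ be bad, with $\bar L<p$. Then there is no $\beta\vdash p+c-e$ with $\kappa(x',x)\xrightarrow{L-e}\beta\pmod p$. In particular $\pi U^{L-e}\kappa(x',x)=0$, and the hook $(x',x+Q)$ is not admissible.
\end{lem}

\begin{proof}
Let the translate be $[\xi',\xi-e]$, where $\xi=\xi'+\bar L$. It consists of beads of $\kappa$, and $[\xi'+e,\xi]$ consists of gaps. The configuration $M=\kappa+\delta_{\xi'+p}-\delta_{\xi-p}$ has size $c+2p-\bar L$ and agrees with $\kappa(x',x)$ modulo $p$.

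If $\beta$ exists, Lemma~\ref{flow} with $a=\bar L-e$ gives $y<b$ such that $D=b-y$ has $\bar D\ge p-\bar L+e>c$. Here $b$ is a bead of $\kappa$ or $\xi'+p$, and $y$ is a gap of $\kappa$ or $\xi-p$. Each possibility is contradictory:
\begin{itemize}\itemsep0pt
\item If $b$ is a bead and $y$ is a gap, then $D\le c$.
\item If $b=\xi'+p$ and $y=\xi-p$, then $\bar D=p-\bar L$.
\item If $b=\xi'+p$ and $y$ is a gap, then either $y<\xi'$ and $\bar D=\xi'-y\le c$, or $y>\xi-e$ and $D<p-\bar L+e$.
\item If $b$ is a bead and $y=\xi-p$, then either $b>\xi$ and $\bar D=b-\xi\le c$, or $b<\xi'+e$ and $D<p-\bar L+e$.
\end{itemize}
The last assertions follow by taking $p$-cores, since $n^{(1)}=p+c-e$.
\end{proof}

\begin{lem}\label{good}
Suppose that $c+e\le p-2$ and that the runs of $Z_e(\kappa)$ have fewer than $p-e$ elements. Let $(x',x)$ be good and put $T=x'+Q$. Assume that $p\nmid L$ or that $T-e$ is a gap of $\kappa$. Then $U^{L-e}\kappa(x',x)$ has a $p'$-term that agrees with $\kappa$ at all positions below $x$.
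\end{lem}

\begin{proof}
Note that $x<T$ by Lemma~\ref{pairs}. We first arrange that $T$ lies above all beads of $\kappa$. If it does not, let $T+g$ be the top bead. Remove the hook $(T,T+g)$ from $\kappa$, and replace $(T,c,e,L)$ by $(T+g,c-g,e-g,L-g)$. This changes neither $L-e$, nor the partition obtained by moving $x$ to $T$, nor the positions below $x$. The new $L$ satisfies $e\le\bar L<p$.

The new $Z_e(\kappa)$ has no element congruent to the new $T$ modulo $p$. Such an element would be a bead, hence at least $p$ below the new $T$. The associated gap and the bead at the old $T$ would then form a hook of length at least $p-e>c$, in terms of the old $e$ and $c$. So the goodness condition persists.

Let $\xi$ be the first gap of $\kappa$ congruent to $x$ modulo $p$. Then $\xi-p\ge x$ is a bead. Let $i\ge0$ be minimal with $\xi-e-i\notin Z_e(\kappa)$. Goodness gives $i\le\bar L-e$. Put $f=e+i$. Then $f<p$, because of the hypothesis on runs if $\bar L=p$, and trivially otherwise. We construct a partition $\sigma$ of $c+i$ with a bead $\zeta\equiv x\pmod p$ such that $\zeta+p-f$ is a gap of $\sigma$.

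If $i=0$, then $\xi-e$ is a gap, and we take $\sigma=\kappa$ and $\zeta=\xi-p$. If $i>0$, then $\xi-f+1,\dots,\xi-e$ are beads and $\xi-i+1,\dots,\xi$ are gaps. There are two cases.
\begin{itemize}\itemsep0pt
\item $\xi-i$ is a bead. Let $b=\xi-i$, move $b$ to $\xi$, and take $\zeta=\xi$. The position $\xi+p-f$ is a gap, since otherwise it would form a hook of length $p-e-1>c$ with $\xi-i+1$.
\item $\xi-i$ is a gap. Then $\xi-f$ is a gap as well. Let $b$ be the top bead, move it to $b+i$, and take $\zeta=\xi-p$. Here $\xi-e\le b\le\xi-f+c$, so $b+i<\xi$.
\end{itemize}
In both cases $b>x$, and $b$ moves only over gaps. Since $T\equiv\xi-\bar L\pmod p$ and $T$ exceeds the bead $\xi-e$, we have $T\ge\xi-\bar L+p\ge\xi$. Equality $T=\xi$ would give $p\mid L$ with $T-e$ a bead, which is excluded. Hence $b+i<T$.

Let $\lambda$ arise from $\sigma$ by moving $x$ to $t=T+L-e-i=x+Q-f$. It agrees with $\kappa$ below $x$. It is obtained from $\kappa(x',x)$ by adding $L-e-i$ boxes to the first row and $i$ boxes to another row, with no column in common. Its coefficient is therefore $\binom{L-e}{i}\equiv\binom{\bar L-e}{i}\not\equiv0\pmod p$.

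The $p$-core of $\lambda$ arises from the $p$-core $\sigma$ by moving the last bead in the class of $x$ to the first gap in the class of $t$. These positions are at least $\zeta$ and at most $\zeta+p-f$, respectively. So the core has size at most $|\sigma|+p-f<p$, and the $p$-weight of $\lambda$ is $Q/p-1$. The $p$-quotient consists of a row and a column in different components. All binomial coefficients $\binom{Q/p-1}{a}$ with $0\le a<Q/p$ are prime to $p$, so $\lambda$ is a $p'$-partition by Theorem~\ref{mac}.
\end{proof}

\begin{prop}\label{high}
Necessity and sufficiency hold for $k\ge2$.
\end{prop}

\begin{proof}
By Lemmas~\ref{exc} and~\ref{coarse} we may assume $c<e<w$. Put $J=\max\{c,e-s(c)\}$, so that (d) reads $w>e+J$. By Lemma~\ref{runs}, $J$ is the largest size of a run in $Z_e(\kappa)$ for $\kappa\vdash c$.

Suppose $w\le e+J$. Choose $\kappa$ such that $Z_e(\kappa)$ contains a run of $w-e$ elements, starting at $\xi_0$. The middle run of $Z_Q(\kappa)$ has at least $2p$ elements, so it contains a run $X$ of $w$ elements with $\min X\equiv\xi_0\pmod p$. Every pair in $X$ with $L\ge e$ is bad and has $L<p$. By Lemmas~\ref{pairs} and~\ref{bad}, $\kappa^X$ has no admissible hook. This proves necessity.

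Now let $w>e+J$ and $\mu=\kappa^X$. Then $e+J\le p-2$, so the hypotheses of Lemma~\ref{good} on $\kappa$ hold. A pair that is not good has $\bar L\le e+J-1<p$. If $X$ had no good pair, its elements would be distinct modulo $p$. The $w-1$ differences from $\min X$ would then give distinct residues in $[1,e+J-1]$, which is impossible.

Let $L$ be the largest difference of a good pair in $X$, and put $V=\sum E_{x'+Q,x}\kappa$, summed over the good pairs in $X$ with this difference. We claim that
\begin{equation}\label{claim}
\pi U^{L-e}V\ne0 .
\end{equation}

Take the pair in this sum with $x$ largest. If Lemma~\ref{good} applies to it, we obtain a $p'$-partition $\lambda$. Every other term of $V$ has a new gap below $x$, so it is not contained in $\lambda$, and \eqref{claim} follows. Conjugation of partitions acts on positions by $y\mapsto-1-y$ and interchanges beads and gaps. It commutes with $U$ and $\pi$ and preserves goodness. So the same argument is available for the conjugate of the pair with $x$ smallest.

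If both arguments fail, then $p\mid L$, the largest pair has a bead at $x'+Q-e$, and the smallest pair has a gap at $x+e$. For the largest pair this gives
\[
Q-L=x'+Q-x\le(\kappa_1-1+e)+(\ell(\kappa)+e)\le c+2e<2p,
\]
so $L=Q-p$. Then $V$ is a sum of elements $E_{x+p,x}\kappa$, and $P_p^\perp V=z\kappa$, where $1\le z<w$ is the number of summands. Hence $P_p^\perp U^{p-e}V\ne0$. So $U^{p-e}V$ has a non-zero part of $p$-weight $1$ with some $p$-core of size $p+c-e$. Applying $P_p^{Q/p-2}$ to this part produces a term whose $p$-quotient is a single row, and this is a $p'$-partition. As $U^{L-e}=P_p^{Q/p-2}U^{p-e}$, we obtain \eqref{claim} again.

Finally, apply Lemma~\ref{top} to $v_2$ with $H=2Q$, $a=Q-e$, $j=Q-L$ and $\Pi=\pi$. By Lucas' theorem, for $e\le L'\le Q$ the coefficient $\binom{Q-e}{Q-L'}$ is prime to $p$ exactly when $\overline{L'}\ge e$. Hypothesis (i) therefore follows from Lemmas~\ref{pairs} and~\ref{bad} and the maximality of $L$. Hypothesis (ii) follows from \eqref{V}, Lemma~\ref{bad} and \eqref{claim}. We get a term of $U^{Q-e}v_2$ with a $2Q$-hook whose removal leaves a $p'$-partition of $Q+c-e<Q$. By Proposition~\ref{step}(iii), $\mu$ is extendable.
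\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
Propositions~\ref{zero}, \ref{one} and~\ref{high} show that the conditions of Theorem~\ref{B} are necessary. By induction on $k$ they also show that these conditions imply $\mathcal S(k)$ for all $k$. This proves Theorem~\ref{B}.

Let $p=2$. At level $0$ we always have $e\le0$. At level $1$ the only data with $e>0$ are $w=c=e=1$, and they satisfy (c) because $N(1,1)=2$. Condition (d) never holds, since $w\le1$. Condition (e) is the case $r\equiv7$, $n\equiv2\pmod 8$. This proves Theorem~\ref{A}.
\end{proof}

\end{document}
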